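\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Distribution-Free Prediction Intervals for\\ Causally-Interpretable Random-Effects Meta-Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causally-interpretable random-effects meta-analysis uses $m$ trials to predict the mean outcome that a new trial would produce in a target population. If the transported means were known, the $k$th largest would be exceeded by the new mean with probability at most $k/(m+1)$, whatever the distribution of between-study heterogeneity. In practice they are estimated, and existing distribution-free methods give up part of this guarantee to account for estimation error. We show that none of it need be given up. With independent normal errors whose variances are unknown, unequal and unrelated to the trial settings, the $k$th largest of the study-specific upper confidence limits at level $k/(k+1)$ retains the bound $k/(m+1)$, for every $k$ and $m$. No lower confidence level suffices. This follows from a condition on general error distributions that is also necessary for additive errors. We obtain the same bound for estimates correlated through a shared target sample, using a randomized limit when the errors depend arbitrarily on one another and on the settings. We also show that this randomization cannot be avoided in general.
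\end{abstract}

\section{Introduction}

A decision maker who consults a meta-analysis usually wants to know what will happen when the treatment is next delivered to a particular population. Dahabreh et al.\ (2023) address one part of this question by transporting trial results to a target covariate distribution. Clark, Rott, Hodges, and Huling (2023) address a second part: trials also differ in how treatment is delivered and how outcomes are measured. They attach a random setting to each trial and identify the mean outcome in the target population under each observed setting. They then propose prediction intervals for the mean outcome under a new setting.

Their causal framework leaves the distribution of the settings unspecified. Their intervals are supported by simulation, however, and come with no coverage theorem. The one they recommend adapts the $t$ interval of Higgins, Thompson, and Spiegelhalter (2009). Refinements of that interval by Nagashima, Noma, and Furukawa (2019) and Noma and Schwarzer (2026) work within the normal random-effects model. The calibrated estimates of Wang and Lee (2019) dispense with normality by matching moments, which does not give finite-sample coverage. The conformal method of Shi, Imai, and Zhang (2026) has a large-sample guarantee.

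There is a natural benchmark. Among $m+1$ exchangeable numbers, the last exceeds the $k$th largest of the others with probability at most $k/(m+1)$. This fact underlies the limits of Wilks (1941) and conformal prediction (Vovk, Gammerman, and Shafer 2005). It does not apply directly here, because we observe estimates of unequal precision and wish to cover a true mean.

The closest earlier work reaches such latent targets in one of two ways. Einbinder et al.\ (2024) retain nominal coverage under conditions that make the noise disperse the conformity scores, such as shape restrictions on the noise-free distribution. Methods free of such restrictions pay in probability. Guille-Escuret and Ndiaye (2024) show that, under median-zero noise, an interval with miscoverage $\alpha$ for a noisy value has miscoverage at most $2\alpha$ for the noise-free value. Kaul and Gordon (2024), who introduced conformal meta-analysis, either reserve some probability for a confidence region for the true effects or run conformal prediction at a higher confidence level. Zheng, Zhou, and Zhu (2026) cover a latent parameter with probability $1-\alpha$ by inverting a conformal set whose miscoverage is strictly below $\alpha$. At $\alpha=1/(m+1)$, no probability is left for these corrections. The loss is most serious when studies are few, as they are in meta-analysis.

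In this paper we attain the benchmark itself, with no restriction on the distribution of the true means. Theorem~\ref{thm:main} gives a condition on study-specific confidence limits under which their $k$th largest has miscoverage at most $k/(m+1)$. Theorem~\ref{thm:sharp} shows that the condition is necessary for additive errors and describes what no method can do. Theorem~\ref{thm:dep} treats correlated estimates and errors that depend on the setting.

\subsection{Examples of the Resulting Intervals}

Suppose that 19 trials give independent estimates with symmetric errors that are unrelated to the settings. The range of the 19 estimates is then a 90\% prediction interval for the true mean in a new trial, exactly as if the estimates had no error. The factor-of-two argument guarantees only 80\%. The errors may have different distributions in different trials, and no standard errors are needed.

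With 39 trials, one would like to discard the most extreme estimate on each side. Doing so with the raw estimates does not preserve the error-free guarantee for the two endpoints. For normal errors, the correction is to move each estimate outward by $0.431$ standard errors before taking the second most extreme value. The result is again a 90\% interval.

\section{Estimands for Predicting the Outcome of a New Trial}

\subsection{The Data}

We use the framework of Clark et al.\ (2023). Trial $s\in\{1,\dots,m\}$ records covariates $X$, treatment $A$ and outcome $Y$ for $n_s$ participants. Covariates alone are recorded for a random sample of size $n_0$ from the target population, indicated by $R=0$. Trial $s$ is conducted under a latent setting $K_s$, which collects the versions of treatment used in its arms. The new trial has setting $K_0$, and we write $K=(K_0,\dots,K_m)$.

\subsection{Defining the Prediction Target}

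Let $Y(a,\kappa)$ be the potential outcome under treatment $a$ in setting $\kappa$, and put
\[
\theta(\kappa)=E[Y(a,\kappa)\mid R=0],\qquad \theta_s=\theta(K_s).
\]
Under their exchangeability, consistency, positivity and constancy assumptions, Clark et al.\ identify $\theta_s$, for $s\ge1$, as
\[
\psi_{s,0}(a)=E\big[E[Y\mid X,S=s,A=a]\mid R=0\big],
\]
where $S$ indexes the trial. We write $\hat\psi_s$ for an estimate of this quantity. Our target is $\theta_0$. The theorems below allow any real function $\theta(\kappa)$, so they apply equally to treatment contrasts.

Fix $k\in\{1,\dots,m\}$. Given upper limits $U_1,\dots,U_m$ for $\theta_1,\dots,\theta_m$, let $U_{[k]}$ be the $k$th largest. We seek the guarantee
\begin{equation}\label{eq:goal}
P(\theta_0>U_{[k]})\le \frac{k}{m+1}.
\end{equation}
For a prescribed one-sided miscoverage $\alpha\ge1/(m+1)$, one takes $k=\lfloor\alpha(m+1)\rfloor$. If the $\theta_s$ are i.i.d.\ and continuous, the left side of \eqref{eq:goal} tends to $k/(m+1)$ as the errors $U_s-\theta_s$ tend to zero. The bound therefore cannot be reduced.

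\subsection{Rationale for a Distribution-Free Guarantee}

An interval built from a mean and a variance can undercover even with unlimited data. Suppose that the estimates are exact and that $\theta_s$ equals $-1$, $0$ or $1$ with probabilities $1/8$, $3/4$ and $1/8$. The between-study variance is $1/4$. As $m\to\infty$, the nominal 95\% moment-based interval of Clark et al.\ converges to approximately $[-0.98,0.98]$, and its coverage converges to 75\%. Their causal assumptions do not exclude such a distribution.

\section{Inference for Outcomes in a New Trial}

\subsection{Assumptions and Main Result}

We work with the following assumptions. They may be read conditionally on design information, such as trial sizes and covariates.

\begin{enumerate}
\item \textbf{Exchangeability of settings:} $K_0,K_1,\dots,K_m$ are exchangeable.
\item \textbf{Independence of limits:} Given $K$, the limits $U_1,\dots,U_m$ are independent, and $U_s$ has a distribution $P_s(\cdot\mid K_s)$ that depends only on $s$ and $K_s$.
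\item \textbf{Balance of order $k$:} For every $s$, and all settings with $\theta(\kappa)\le\theta(\kappa')$,
\begin{equation}\label{eq:balance}
k\,P_s\{U<\theta(\kappa)\mid\kappa'\}\le P_s\{U\ge\theta(\kappa')\mid\kappa\}.
\end{equation}
\end{enumerate}

Assumption 1 weakens the i.i.d.\ assumption of Clark et al. Assumption 3 compares two ways in which error can reverse the order of two settings. A limit computed under the lower setting must reach the higher mean at least $k$ times as often as a limit computed under the higher setting falls short of the lower mean. If $U_s=\theta_s+e_s$ with $e_s$ independent of the settings, it holds whenever
\begin{equation}\label{eq:location}
k\,P(e_s<-d)\le P(e_s\ge d)\qquad\text{for all }d\ge0.
\end{equation}
Every symmetric error satisfies \eqref{eq:location} with $k=1$.

\begin{theorem}\label{thm:main}
Under Assumptions 1--3, $P(\theta_0>U_{[k]})\le k/(m+1)$.
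\end{theorem}

The proof, given in the Appendix, is an induction that removes the setting with the lowest mean. Estimation error creates a chance of missing that mean when it is the target. When another mean is the target, the same error creates a chance that the lowest setting helps to cover it. Balance ensures that the total stays within the error-free bound.

The theorem is stable under approximation. Suppose each $P_s(\cdot\mid\kappa)$ is within Kolmogorov distance $\epsilon_s$ of a balanced family, uniformly in $\kappa$. Then the bound increases by at most $\sum_s\epsilon_s$, because given $K$ the event in question depends only on the independent indicators $I(U_s\ge\theta_0)$.

\subsection{Inference Based on Student Limits}

Let $t_\nu(q)$ be the $q$ quantile of the $t$ distribution with $\nu$ degrees of freedom, and let $z(q)=t_\infty(q)$. Suppose that estimates and standard errors satisfy
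\begin{equation}\label{eq:student}
\hat\psi_s=\theta_s+\sigma_sZ_s,\qquad \widehat{\mathrm{se}}_s=\sigma_sT_s,
\end{equation}
where $Z_s\sim N(0,1)$ and $\nu_sT_s^2\sim\chi^2_{\nu_s}$ with $T_s\ge0$. The $Z_s$ and $T_s$ are mutually independent and independent of $K$, and the $\sigma_s\ge0$ are arbitrary constants. Known variances correspond to $\nu_s=\infty$ and $T_s=1$. Define
\begin{equation}\label{eq:limits}
U_s=\hat\psi_s+t_{\nu_s}\!\Big(\frac{k}{k+1}\Big)\widehat{\mathrm{se}}_s,\qquad
L_s=\hat\psi_s-t_{\nu_s}\!\Big(\frac{k}{k+1}\Big)\widehat{\mathrm{se}}_s,
\end{equation}
and let $L_{(k)}$ be the $k$th smallest lower limit.

\begin{corollary}\label{cor:student}
Under Assumption 1 and \eqref{eq:student}:
\begin{enumerate}
\item[(a)] $(-\infty,U_{[k]}]$ contains $\theta_0$ with probability at least $1-k/(m+1)$.
\item[(b)] $[L_{(k)},U_{[k]}]$ contains $\theta_0$ with probability at least $1-2k/(m+1)$.
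\item[(c)] Let $c$ be a prespecified center, and let $H$ be the $k$th largest of the values $\max(U_s-c,\,c-L_s)$. Then $[c-H,c+H]$ contains $\theta_0$ with probability at least $1-k/(m+1)$.
\end{enumerate}
For $k=1$, where $U_s=L_s=\hat\psi_s$, these conclusions hold for any symmetric errors that are mutually independent and independent of $K$.
\end{corollary}

This result applies to the outcome-model estimator of Clark et al.\ by conditioning on the target sample. Suppose that participants in trial $s$ follow
\[
Y_i=b(X_i,A_i)^T\beta(K_s)+\epsilon_i,
\]
with independent normal residuals whose variance is an unknown constant for each trial. Every coefficient may depend on the setting. Then $\theta_s=\mu^T\beta(K_s)$, where $\mu=E[b(X,a)\mid R=0]$. Assume that the settings, the residuals, and the collection of all covariates and treatment assignments are mutually independent. Assume also that each design matrix has full column rank and leaves at least one residual degree of freedom.

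For a vector $u$, let $\mathcal I(u)$ be one of the sets in Corollary~\ref{cor:student}, computed from the least squares estimates $u^T\hat\beta_s$ and their usual standard errors. Let $1-\alpha$ be the coverage stated there.

\begin{corollary}\label{cor:linear}
If $u$ is fixed or is a function of the target sample, then $P\{u^T\beta(K_0)\in\mathcal I(u)\}\ge1-\alpha$. If $\mathcal C$ is a confidence region for $\mu$ with coverage at least $1-\delta$, then $\bigcup_{u\in\mathcal C}\mathcal I(u)$ contains $\theta_0$ with probability at least $1-\alpha-\delta$.
\end{corollary}

When $u$ is the target-sample mean of $b(X,a)$, the estimates are exactly those of Clark et al. The first statement then covers the new-trial mean over the sampled members of the target population. When $\mu$ is known from a census or registry, it covers $\theta_0$. The second statement uses the device of Berger and Boos (1994). Section~\ref{sec:dep} gives conditions under which the population mean can be covered without the extra $\delta$.

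\subsection{Sharpness of the Guarantee}

The next result shows that balance is the right condition. It also shows that two limitations of Corollary~\ref{cor:student} are shared by other methods.

\begin{theorem}\label{thm:sharp}
Let $1\le k\le m$.
\begin{enumerate}
\item[(a)] Suppose $U_1=\theta_1+e_1$, with $e_1$ real and independent of the settings, and $U_s=\theta_s$ for $s\ge2$. Then \eqref{eq:goal} holds for every exchangeable $(\theta_0,\dots,\theta_m)$ if and only if $e_1$ satisfies \eqref{eq:location}. If $P(e_1\ge0)<k/(k+1)$, then \eqref{eq:goal} fails even for some i.i.d.\ continuous $\theta_s$. In particular, the level $k/(k+1)$ in \eqref{eq:limits} cannot be lowered, even if all $\sigma_s$ are required to be positive.
\item[(b)] Suppose the errors $\hat\psi_s-\theta_s$ have a fixed joint law and are independent of the settings. For every real-valued, possibly randomized, function $V$ of the estimates,
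\[
\sup_F P(\theta_0>V)\ge\frac1{m+1},
\]
where the supremum is over i.i.d.\ sampling of the $\theta_s$ from $F$.
\item[(c)] Suppose instead that, given $K$, the estimates are independent with $\hat\psi_s\sim N(\theta_s,\sigma(K_s)^2)$, where $\sigma(K_s)\in\{0,1\}$ is observed. For every real-valued nonrandomized Borel function $V$ of the estimates and their variances, there are exchangeable settings for which $P(\theta_0>V)>1/(m+1)$.
\end{enumerate}
\end{theorem}

Part (b) is a standard type of obstruction. Together with Corollary~\ref{cor:student}(c), it determines the whole feasible range under \eqref{eq:student} with known variances. A bounded distribution-free interval with miscoverage $\alpha$ exists if and only if $\alpha\ge1/(m+1)$, just as it would without estimation error.

Part (c) concerns precision that depends on the setting, which Kaul and Gordon (2024) and Zheng et al.\ (2026) allow. It shows that a nonrandomized method cannot reach the benchmark in that generality.

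\subsection{Inference with Correlated Estimates}\label{sec:dep}

Clark et al.\ emphasize that transported estimates are correlated, because they average over the same target sample. We now drop Assumptions 2 and 3. The bound $k/(m+1)$ remains attainable, with wider study-specific limits. Put
\[
\eta=\frac1{k(m+2-k)}.
\]

\begin{theorem}\label{thm:dep}
Suppose Assumption 1 holds.
\begin{enumerate}
\item[(a)] Let the errors $\hat\psi_s-\theta_s$ be jointly normal and independent of $K$, with mean zero and known standard deviations $\sigma_s>0$. Put $U_s=\hat\psi_s+z(1-\eta)\sigma_s$. If $k=1$, or if all correlations are nonnegative, then \eqref{eq:goal} holds. For $k=1$, the level $1-\eta=m/(m+1)$ cannot be lowered.
\item[(b)] Let the errors depend arbitrarily on one another and on $K$. Suppose that, for known constants $v_s>0$,
\begin{equation}\label{eq:tail}
P(\hat\psi_s-\theta_s<-t\mid K)\le \exp\{-t^2/(2v_s^2)\}\qquad\text{for all }t\ge0.
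\end{equation}
Put $\lambda=\sqrt{2\log(1/\eta)}$ and $U_s=\hat\psi_s+\lambda v_s$. Let $W$ be exponential with mean $\max_sv_s/\lambda$, independent of everything else. Then
\[
P(\theta_0>U_{[k]}+W)\le\frac{k}{m+1}.
\]
\end{enumerate}
\end{theorem}

The correlations need not be known in part (a). Using outside randomness to tighten a probability bound, as in part (b), is in the spirit of Ramdas and Manole (2023). The model in Theorem~\ref{thm:sharp}(c) satisfies \eqref{eq:tail} with $v_s=1$, so for $k=1$ no finite nonrandomized limit can replace $U_{[1]}+W$. In both parts, the prediction limit converges to the error-free one as the error scales tend to zero. Lower limits follow by changing signs.

Part (b) gives a guarantee with no outcome model. Suppose that outcomes lie in $[0,1]$ and that the covariates define finitely many strata. Condition on the trial designs, and suppose that arm $a$ of trial $s$ has at least $n_s^*\ge1$ participants in each stratum. Let
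\[
\hat\psi_s=\sum_x\hat p_0(x)\,\bar Y_{s,x},
\]
where $\hat p_0(x)$ is the target-sample proportion in stratum $x$ and $\bar Y_{s,x}$ is the arm mean in that stratum. Assume that the target sample is independent of the settings and the trials, and that outcomes are independent given the settings and designs. We show in the Appendix that \eqref{eq:tail} and its mirror image hold with
\begin{equation}\label{eq:strata}
v_s^2=\frac14\Big(\frac1{n_s^*}+\frac1{n_0}\Big).
\end{equation}
The benchmark is thus attained for the population mean $\theta_0$, with a shared target sample and arbitrary interaction between setting and covariates.

\section{Numerical Illustration}

The guarantees are explicit, so we tabulate them and do not report a simulation study. Table~\ref{tab} gives the multiplier in \eqref{eq:limits} for known variances. It also gives the number of trials at which each rank first yields 90\% coverage. These numbers are the same as the corresponding intervals would need if the true means were observed.

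\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
Rank $k$ & Level $k/(k+1)$ & Multiplier & Trials, Corollary \ref{cor:student}(b) & Trials, Corollary \ref{cor:student}(c)\\
\midrule
1 & 0.500 & 0 & 19 & 9\\
2 & 0.667 & 0.431 & 39 & 19\\
3 & 0.750 & 0.674 & 59 & 29\\
4 & 0.800 & 0.842 & 79 & 39\\
5 & 0.833 & 0.967 & 99 & 49\\
\bottomrule
\end{tabular}
\caption{Study-specific limits and numbers of trials for 90\% prediction intervals.}\label{tab}
\end{table}

The multiplier does not depend on $m$, and it is below one throughout the table. With five trials, Theorem~\ref{thm:sharp}(b) shows that no bounded interval can guarantee more than $5/6$ coverage. A higher nominal level for such a meta-analysis must rest on assumptions about the distribution of heterogeneity.

\section{Discussion}

We have given finite-sample prediction intervals for the new-trial estimand of Clark et al.\ (2023). They allow any distribution of between-study heterogeneity and have the coverage guarantee that would hold if the transported means were known. For independent additive errors, we have identified exactly which error distributions permit this.

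Several limitations remain. The sharp level $k/(k+1)$ concerns independent errors whose scale is unrelated to the setting. For correlated normal errors, we have proved that the level in Theorem~\ref{thm:dep}(a) is sharp only when $k=1$, and the best level for $k\ge2$ is open. Theorem~\ref{thm:dep}(b) needs a known tail bound, and bounds such as \eqref{eq:strata} can be conservative.

Our intervals also make no attempt to deconvolve the estimation error. When many small trials are available and error dominates heterogeneity, other methods may give shorter intervals, and we do not claim optimal length. Finally, coverage is averaged over the observed and new settings, and it depends on their exchangeability. Whether the new trial is comparable to the earlier ones remains a substantive judgment.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Berger, R. L., and D. D. Boos. 1994. ``P Values Maximized over a Confidence Set for the Nuisance Parameter.'' \emph{Journal of the American Statistical Association} 89: 1012--16.

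Clark, J. M., K. W. Rott, J. S. Hodges, and J. D. Huling. 2023. ``Causally-Interpretable Random-Effects Meta-Analysis.'' arXiv:2302.03544.

Dahabreh, I. J., S. E. Robertson, L. C. Petito, M. A. Hern\'an, and J. A. Steingrimsson. 2023. ``Efficient and Robust Methods for Causally Interpretable Meta-Analysis: Transporting Inferences from Multiple Randomized Trials to a Target Population.'' \emph{Biometrics} 79: 1057--72.

Einbinder, B.-S., S. Feldman, S. Bates, A. N. Angelopoulos, A. Gendler, and Y. Romano. 2024. ``Label Noise Robustness of Conformal Prediction.'' \emph{Journal of Machine Learning Research} 25. arXiv:2209.14295.

Guille-Escuret, C., and E. Ndiaye. 2024. ``From Conformal Predictions to Confidence Regions.'' arXiv:2405.18601.

Higgins, J. P. T., S. G. Thompson, and D. J. Spiegelhalter. 2009. ``A Re-Evaluation of Random-Effects Meta-Analysis.'' \emph{Journal of the Royal Statistical Society, Series A} 172: 137--59.

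Hoeffding, W. 1963. ``Probability Inequalities for Sums of Bounded Random Variables.'' \emph{Journal of the American Statistical Association} 58: 13--30.

Kaul, S., and G. J. Gordon. 2024. ``Meta-Analysis with Untrusted Data.'' arXiv:2407.09387.

Nagashima, K., H. Noma, and T. A. Furukawa. 2019. ``Prediction Intervals for Random-Effects Meta-Analysis: A Confidence Distribution Approach.'' \emph{Statistical Methods in Medical Research} 28: 1689--1702.

Noma, H., and G. Schwarzer. 2026. ``Frequentist Prediction Intervals for Random-Effects Meta-Analysis via Confidence-Distribution Propagation.'' arXiv:2608.26527.

Ramdas, A., and T. Manole. 2023. ``Randomized and Exchangeable Improvements of Markov's, Chebyshev's and Chernoff's Inequalities.'' arXiv:2304.02611.

Shi, W., K. Imai, and Y. Zhang. 2026. ``Privacy-Preserving Meta-Analysis through Low-Rank Basis Hunting.'' arXiv:2604.23847.

Slepian, D. 1962. ``The One-Sided Barrier Problem for Gaussian Noise.'' \emph{Bell System Technical Journal} 41: 463--501.

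Vovk, V., A. Gammerman, and G. Shafer. 2005. \emph{Algorithmic Learning in a Random World}. Springer.

Wang, C.-C., and W.-C. Lee. 2019. ``A Simple Method to Estimate Prediction Intervals and Predictive Distributions: Summarizing Meta-Analyses beyond Means and Confidence Intervals.'' \emph{Research Synthesis Methods} 10: 255--66.

Wilks, S. S. 1941. ``Determination of Sample Sizes for Setting Tolerance Limits.'' \emph{Annals of Mathematical Statistics} 12: 91--96.

Zheng, M., W. Zhou, and S. Zhu. 2026. ``Beyond Prediction: Conformal Inference for Latent Distributional Parameters.'' arXiv:2608.03607.

\endgroup

\section{Appendix}

Under Assumption 1, applying an independent uniform permutation to $K$ does not change its law. To prove an upper bound on miscoverage, it therefore suffices to fix $m+1$ settings and assign them uniformly at random to the new trial and the $m$ studies. We call the setting assigned to the new trial the \emph{target}. A \emph{miss} occurs when fewer than $k$ limits are at least as large as the target's mean. Ties among the means are allowed.

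\subsection{Full proof of Theorem \ref{thm:main}}

We begin with a fact about sums of Bernoulli variables.

\begin{lemma}\label{lem:bern}
Let $k\ge1$, and let $C$ be a finite sum of independent Bernoulli variables, at least $k-1$ of which have success probability at least $k/(k+1)$. Then
\[
P(C<k-1)\le(1-1/k)\,P(C<k).
\]
\end{lemma}

\begin{proof}
Write $C=\sum_iB_i$, and let $D$ index $k-1$ variables with $P(B_i=1)\ge kP(B_i=0)$. For $0\le j\le k-2$,
\begin{align*}
(j+1)P(C=j+1)&=\sum_iP(B_i=1)P(C-B_i=j)\\
&\ge k\sum_{i\in D}P(B_i=0,\,C=j)\ \ge\ kP(C=j).
\end{align*}
The last step holds because $C=j<|D|$ forces $B_i=0$ for some $i\in D$. Since $j+1\le k$, we obtain $P(C=j)\le P(C=j+1)$. Hence $P(C<k-1)\le(k-1)P(C=k-1)$, which rearranges to the claim.
\end{proof}

Fix settings $\kappa_0,\dots,\kappa_m$ with means $x_0\le\dots\le x_m$, and fix $m$ studies that are balanced of order $k$. Make $\kappa_r$ the target and assign the other settings uniformly to the studies. Let $C_r$ be the number of limits that are at least $x_r$. The theorem follows from
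\begin{equation}\label{eq:claim}
\sum_{r=0}^mP(C_r<k)\le k.
\end{equation}

We prove \eqref{eq:claim} for all integers $k\ge0$ by strong induction on $m$. It is trivial if $k=0$ or $k>m$, which covers $m=0$. Suppose then that $1\le k\le m$, and put $q=k/(k+1)$. Balance of order $k$ implies balance of every smaller order. Taking $\kappa=\kappa'$ in \eqref{eq:balance} gives
\begin{equation}\label{eq:own}
P_s\{U\ge\theta(\kappa)\mid\kappa\}\ge q.
\end{equation}

\medskip
\noindent\textit{Step 1: Removing the lowest setting.}
For each study $s$, consider the reduced problem obtained by deleting that study and the setting $\kappa_0$. For $1\le r\le m$, let $C_r^s$ be the count in this problem when $\kappa_r$ is the target. Define
\[
p_r^s=P(C_r^s<k),\qquad \tilde p_r^s=P(C_r^s<k-1),
\]
\[
G_r^s=P_s(U\ge x_r\mid\kappa_0),\qquad \ell_r^s=P_s(U<x_0\mid\kappa_r).
\]
If the target is $\kappa_r$ with $r\ge1$, the study that receives $\kappa_0$ is uniformly distributed. Conditioning on that study gives
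\begin{equation}\label{eq:upper}
P(C_r<k)=\frac1m\sum_{s=1}^m\big\{p_r^s-G_r^s(p_r^s-\tilde p_r^s)\big\}.
\end{equation}

If the target is $\kappa_0$, then $C_0<k\le m$ requires $U_s<x_0$ for some $s$. Suppose that study $s$ receives $\kappa_r$. The number of other limits reaching $x_0$ is at least the number reaching $x_r$. The latter has the law of $C_r^s$ and is independent of $U_s$. Therefore
\begin{equation}\label{eq:lowest}
P(C_0<k)\le\sum_{s=1}^mP(U_s<x_0,\,C_0<k)\le\frac1m\sum_{s=1}^m\sum_{r=1}^m\ell_r^s\,p_r^s.
\end{equation}

\medskip
\noindent\textit{Step 2: Using balance.}
Fix $s$ and drop it from the notation. Put $w_r=\min(G_r,q)$. By \eqref{eq:balance}, $\ell_r\le G_r/k$. By \eqref{eq:own} and $x_0\le x_r$, we also have $\ell_r\le1-q=q/k$. Thus $\ell_r\le w_r/k$. Since $G_r\ge w_r$ and $p_r\ge\tilde p_r$, adding \eqref{eq:upper} and \eqref{eq:lowest} shows that it suffices to prove
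\[
\sum_{r=1}^mp_r+\sum_{r=1}^mw_r\big\{\tilde p_r-(1-1/k)p_r\big\}\le k.
\]

The sequence $w_r$ is nonincreasing and lies in $[0,q]$. It is therefore a convex combination of the sequences $qI(r\le t)$, for $t=0,\dots,m$. It remains to show, for each such $t$, that
\begin{equation}\label{eq:Qt}
Q_t:=\sum_{r=1}^mp_r+q\sum_{r=1}^t\big\{\tilde p_r-(1-1/k)p_r\big\}\le k.
\end{equation}
The induction hypothesis gives $\sum_{r=1}^mp_r\le k$, which settles $t=0$. Let $t\ge1$ and put $h=m-t$.

\medskip
\noindent\textit{Step 3: The case $h\ge k-1$.}
Let $r\le t$, and condition on the assignment in the reduced problem. The count $C_r^s$ is a sum of independent Bernoulli variables. By \eqref{eq:own}, each of the $h$ studies holding $\kappa_{t+1},\dots,\kappa_m$ reaches $x_r$ with probability at least $q$. Applying Lemma~\ref{lem:bern} and averaging over assignments gives $\tilde p_r\le(1-1/k)p_r$. Hence $Q_t\le\sum_rp_r\le k$.

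\medskip
\noindent\textit{Step 4: The case $h\le k-2$.}
For a target $r\le t$, generate the reduced problem in two stages. First assign $\kappa_{t+1},\dots,\kappa_m$ to $h$ studies and draw their limits. Let $J$ be the number of these limits that reach the mean of their own setting. This stage does not depend on $r$. We have $J\le h$, and $E[J]\ge qh$ by \eqref{eq:own}.

Given the first stage, what remains is a problem with the $t$ settings $\kappa_1,\dots,\kappa_t$ and $t-1$ studies. If $C_r'$ is its count, then $C_r^s\ge J+C_r'$. For $j\in\{k-1,k\}$ we have $0\le j-J\le k$. The induction hypothesis, applied conditionally with order $j-J$, yields
\[
\sum_{r=1}^tP(C_r^s<j)\le E[j-J]\le j-qh.
\]
That is,
\[
\sum_{r\le t}p_r\le k-qh,\qquad \sum_{r\le t}\tilde p_r\le k-1-qh.
\]
Rearranging $Q_t$ and using $\sum_{r>t}p_r\le h$, we obtain
\begin{align*}
Q_t&=(1-q)\sum_{r=1}^mp_r+q\Big\{\sum_{r>t}p_r+\sum_{r\le t}\tilde p_r+\frac1k\sum_{r\le t}p_r\Big\}\\
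&\le(1-q)k+q\Big\{h+(k-1-qh)+\frac{k-qh}{k}\Big\}\\
&=k+qh\Big(1-q-\frac qk\Big)=k.
\end{align*}
This proves \eqref{eq:Qt}, and hence \eqref{eq:claim}. \qed

\subsection{Full proofs of Corollaries \ref{cor:student} and \ref{cor:linear}}

\begin{lemma}\label{lem:ratio}
Let $e=Z+\xi T$, where $Z\sim N(0,1)$, $T\ge0$ is independent of $Z$, and $\xi\ge0$ is constant. Put $q=P(e\ge0)$. Then, for every $d\ge0$,
\[
P(e\ge d)\ge\frac q{1-q}\,P(e<-d).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the standard normal density. The density of $e$ is $f(x)=\phi(x)\Lambda(x)$, where
\[
\Lambda(x)=E\exp(\xi Tx-\xi^2T^2/2)
\]
is positive, finite and nondecreasing. Hence $f(x)/f(-x)=\Lambda(x)/\Lambda(-x)$ is nondecreasing for $x\ge0$. The ratio $P(e\ge d)/P(e<-d)$ is the average of this function over $[d,\infty)$ with weight $f(-x)$. It is therefore nondecreasing in $d$, and it equals $q/(1-q)$ at $d=0$.
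\end{proof}

Under \eqref{eq:student}, both $U_s-\theta_s$ and $\theta_s-L_s$ have the law of $\sigma_s(Z_s+\xi T_s)$, with $\xi=t_{\nu_s}(k/(k+1))\ge0$. Moreover, $P(Z_s+\xi T_s\ge0)=k/(k+1)$. Lemma~\ref{lem:ratio} gives \eqref{eq:location}, which is trivial if $\sigma_s=0$. Theorem~\ref{thm:main} now proves part (a) of Corollary~\ref{cor:student}. Applying it also to $-\theta_s$ and $-L_s$ proves part (b).

For part (c), put $\theta_s^*=|\theta_s-c|$. Define the unobserved limit $U_s^*$ to be $U_s-c$ if $\theta_s\ge c$, and $c-L_s$ otherwise. Given $K$, the errors $U_s^*-\theta_s^*$ are independent and have the same laws as $U_s-\theta_s$. Theorem~\ref{thm:main} gives $P(\theta_0^*>U_{[k]}^*)\le k/(m+1)$, and $H\ge U^*_{[k]}$. For $k=1$, these arguments use only \eqref{eq:location} and the equality in law of $U_s-\theta_s$ and $\theta_s-L_s$. Both hold for symmetric errors.

For Corollary~\ref{cor:linear}, condition on all covariates and treatment assignments. The vector $u$ is then fixed, and the settings remain exchangeable. Normal linear model theory gives \eqref{eq:student} with $\theta_s$ replaced by $u^T\beta(K_s)$, which proves the first statement. If the union in the second statement fails to contain $\theta_0$, then either $\mu\notin\mathcal C$ or $\theta_0\notin\mathcal I(\mu)$. These events have probabilities at most $\delta$ and $\alpha$. \qed

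\subsection{Full proof of Theorem \ref{thm:sharp}}

\noindent\textit{Part (a), exchangeable means.}
Sufficiency follows from Theorem~\ref{thm:main}, since zero error satisfies \eqref{eq:location}. For necessity, write $e=e_1$ and suppose that $kP(e<-d)>P(e\ge d)$ for some $d\ge0$. By right continuity, there is $d'>d$ with $kP(e<-d')>P(e\ge d)$.

Choose means
\[
d'>x_1>\dots>x_k>d,\qquad x_{k+1}=0,\qquad x_r\le-B\ \text{ for }r>k+1,
\]
where $B>0$, and assign them uniformly at random. Only study 1 has any error, so we can examine the targets in turn.
\begin{itemize}
\item A target $r<k$ is always missed, since at most $r$ limits can reach it.
\item Target $k$ is covered only if study 1 holds a lower mean and reaches $x_k$. This has probability at most $\{P(e\ge d)+(m-k)P(e\ge B)\}/m$.
\item Target $k+1$ is missed if study 1 holds one of the top $k$ means and $e<-d'$. This has probability $kP(e<-d')/m$.
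\end{itemize}
It follows that
\[
(m+1)P(\text{miss})\ge k+\frac{kP(e<-d')-P(e\ge d)-(m-k)P(e\ge B)}m,
\]
which exceeds $k$ for large $B$.

\medskip
\noindent\textit{Part (a), i.i.d.\ means.}
Suppose that $\pi=P(e\ge0)<k/(k+1)$. Let
\[
F=p\,\mathrm{Unif}[0,1/B]+(1-p)\,\mathrm{Unif}[-2B,-B].
\]
The variable $1-F(\theta_0)$ is uniform on $(0,1)$. Given that it equals $v$, let $\rho_B(v)$ be the probability that $\theta_1+e\ge\theta_0$. Without error this probability would be $v$, and the miscoverage would be $k/(m+1)$. Study 1 affects the outcome only when exactly $k-1$ other studies reach $\theta_0$. Hence
\[
P(\text{miss})-\frac k{m+1}=\binom{m-1}{k-1}\int_0^1v^{k-1}(1-v)^{m-k}\{v-\rho_B(v)\}\,dv.
\]

Let $B\to\infty$. For $p<v<1$ we have $\rho_B(v)\to v$, because $e/B\to0$. For $v<p$,
\[
\rho_B(v)\le pP(e\ge-1/B)+P(e\ge B)\to p\pi.
\]
The lower limit of the integral is therefore at least
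\[
\int_0^pv^{k-1}(1-v)^{m-k}(v-p\pi)\,dv=p^{k+1}\Big\{\frac1{k+1}-\frac\pi k+O(p)\Big\},
\]
which is positive for small $p$.

A Student or normal limit at a level $q<k/(k+1)$ has $\pi=q$, so it violates \eqref{eq:goal}. Because $F$ is continuous, the miscoverage is continuous as $\sigma_2,\dots,\sigma_m\to0$. The strict violation therefore persists when these are positive and small.

\medskip
\noindent\textit{Part (b).}
Fix $\epsilon>0$ and an integer $N$. Choose $x_1<\dots<x_N$ successively so that
\[
P(V<x_{j+1}\mid\theta_1,\dots,\theta_m)\ge1-\epsilon
\]
whenever $\theta_1,\dots,\theta_m\in\{x_1,\dots,x_j\}$. This is possible because $V$ is finite and there are finitely many such configurations. If $F$ is uniform on these $N$ points, then
\[
P(\theta_0>V)\ge(1-\epsilon)\,P\Big(\theta_0>\max_{s\ge1}\theta_s\Big).
\]
The last probability tends to $1/(m+1)$ as $N\to\infty$, since the probability of a tie tends to zero. Letting $\epsilon\to0$ proves the claim.

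\medskip
\noindent\textit{Part (c).}
Describe a setting by the pair $(\theta,\sigma)$. Let $V_1(y)$ be the value of $V$ when study 1 reports estimate $y$ with variance one and every other study reports estimate zero with variance zero. Since $V_1$ is finite, we can choose $x$ such that $\{y:V_1(y)<x\}$ has positive Lebesgue measure.

Take $m-1$ copies of the setting $(0,0)$ and one copy of $(x,0)$. As these are permuted among the $m$ studies, $V$ takes finitely many values. Choose $x'$ larger than all of them, add the setting $(x',1)$, and assign the $m+1$ settings uniformly at random.

With probability $1/(m+1)$ the target is $(x',1)$, and it is then missed with certainty. With positive probability the target is $(x,0)$ and study 1 holds $(x',1)$. In that case a miss has probability $P\{V_1(x'+Z)<x\}>0$, where $Z\sim N(0,1)$. The total exceeds $1/(m+1)$. \qed

\subsection{Full proof of Theorem \ref{thm:dep}}

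Fix $m+1$ settings, now in decreasing order of their means $x_1\ge\dots\ge x_{m+1}$. Put $g=x_k-x_{k+1}$ and $M=m+1-k$. The definition of $\eta$ gives $\eta\le1/2$ and
\begin{equation}\label{eq:eta}
kM\eta=1-k\eta.
\end{equation}
Write $P^{(r)}$ for probability given that setting $r$ is the target. Let $e^{(l)}$ be the limit minus the true mean for the study that holds setting $l$.

Target $k$ is covered if $e^{(k+1)}\ge g$ and $e^{(l)}\ge0$ for all $l<k$. A target $r>k$ is covered if $e^{(l)}\ge-g$ for all $l\le k$. Bounding the miss probability by one for each target $r<k$, we obtain
\begin{equation}\label{eq:gainloss}
(m+1)P(\text{miss})\le k-\Gamma+\Delta,
\end{equation}
where
\[
\Gamma=P^{(k)}\big(e^{(k+1)}\ge g,\ e^{(l)}\ge0\text{ for all }l<k\big),\qquad
\Delta=\sum_{r>k}\sum_{l\le k}P^{(r)}\big(e^{(l)}<-g\big).
\]
This holds under any dependence. In each part it suffices to show that $\Gamma\ge\Delta$.

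\medskip
\noindent\textit{Part (a).}
Put $e_s=U_s-\theta_s$ and $\bar p=m^{-1}\sum_sP(e_s<-g)$. The errors are independent of the assignment, so $\Delta=kM\bar p$.

We use the following case of Slepian's (1962) inequality: jointly normal variables $N_i$ with nonnegative correlations satisfy $P(N_i\ge t_i\text{ for all }i)\ge\prod_iP(N_i\ge t_i)$. It is not needed when $k=1$. Conditioning on the assignment and then averaging gives
\begin{align*}
\Gamma&\ge(1-\eta)^{k-1}\,\frac1m\sum_{s=1}^mP(e_s\ge g)\\
&\ge\frac{(1-\eta)^k}{\eta}\,\bar p&&\text{by Lemma \ref{lem:ratio}}\\
&\ge\frac{1-k\eta}{\eta}\,\bar p=\Delta&&\text{by \eqref{eq:eta}.}
\end{align*}
For sharpness when $k=1$, let all means be equal and let all estimates share the same normal error. Limits at level $q$ then miss with probability $1-q$, so $q\ge m/(m+1)$ is necessary.

\medskip
\noindent\textit{Part (b).}
Let $\omega=\max_sv_s/\lambda$ be the mean of $W$. By \eqref{eq:tail}, for $t\ge0$,
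\[
P(U_s-\theta_s<-t\mid K)\le\exp\{-(\lambda+t/v_s)^2/2\}\le\eta\exp(-t/\omega).
\]
Apply \eqref{eq:gainloss} to the limits $U_s+W$, whose $k$th largest is $U_{[k]}+W$. Each of the $kM$ terms of $\Delta$ is at most $\eta E\exp\{-(g+W)/\omega\}$. Thus
\[
\Delta\le kM\eta\exp(-g/\omega).
\]
The event defining $\Gamma$ occurs if $W\ge g$ and each of the $k$ studies involved has $U_s\ge\theta_s$. The independence of $W$, a union bound and \eqref{eq:eta} give
\[
\Gamma\ge(1-k\eta)\exp(-g/\omega)=kM\eta\exp(-g/\omega)\ge\Delta.\tag*{\qed}
\]

\subsection{Full derivation of the tail bound for stratified estimates}

Condition on $K$ and the trial designs. Let $g_s(x)\in[0,1]$ be the mean outcome in stratum $x$ of arm $a$ in trial $s$, and let $n_{s,x}\ge n_s^*$ be the number of such participants. By the identification formula, $\theta_s=E[g_s(X)\mid R=0]$. Hence
\[
\hat\psi_s-\theta_s=\sum_x\hat p_0(x)\{\bar Y_{s,x}-g_s(x)\}+\frac1{n_0}\sum_{i:R_i=0}\{g_s(X_i)-\theta_s\}.
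\]

Hoeffding's (1963) lemma states that $E\exp\{\zeta(B-E[B])\}\le\exp(\zeta^2/8)$ for any random variable $B\in[0,1]$ and any real $\zeta$. Given the target sample, the moment generating function of the first sum is therefore at most
\[
\exp\Big\{\frac{\zeta^2}8\sum_x\frac{\hat p_0(x)^2}{n_{s,x}}\Big\}\le\exp\Big(\frac{\zeta^2}{8n_s^*}\Big).
\]
The second sum depends only on the target sample, and its moment generating function is at most $\exp\{\zeta^2/(8n_0)\}$. Iterated expectation bounds the moment generating function of $\hat\psi_s-\theta_s$ by $\exp(\zeta^2v_s^2/2)$, with $v_s$ as in \eqref{eq:strata}. Markov's inequality with $\zeta=\mp t/v_s^2$ gives \eqref{eq:tail} and its mirror image. \qed

\end{document}
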